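\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\PM}{\mathfrak M}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Multilinear spectral multipliers]{Sharp Sobolev regularity for multilinear spectral multipliers on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

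\begin{abstract}
We study how many derivatives are needed in the multilinear Mihlin--H\"ormander theorem for a sub-Laplacian. On every stratified group, the critical Sobolev order for $m$-linear spectral multipliers in the Banach range is $m$ times the linear one. If the linear order is half the topological dimension $d$, as on Heisenberg and M\'etivier groups, then the critical order for the full range of Lebesgue exponents is $md/2+(m-1)/2$. On the same groups we find exactly which product Sobolev norms control the operator from $H^{p_1}\times\dots\times H^{p_m}$ to $L^p$, when each $p_i$ is at most $1$ or equals $2$ or $\infty$. The answer involves both the topological and the homogeneous dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a stratified Lie group of topological dimension $d$ and homogeneous dimension $Q$. Let $\{X_a\}$ be left-invariant vector fields forming a basis of the first layer, and put $L=-\sum_aX_a^2$ and $D=\sqrt L$. A bounded Borel function $A$ defines the spectral multiplier
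\[
A(D)f=f*K_A .
\]
Multipliers will always be extended evenly in each variable. Fix an even smooth function $\phi$ on $\R$, supported in $[-1,1]$, with $0\le\phi\le1$ and $\phi=1$ on $[-\frac12,\frac12]$, and let $\psi=\phi-\phi(2\,\cdot)$.

The Mihlin--H\"ormander problem asks for the orders $s$ such that $\sup_j\|A(2^j\cdot)\psi\|_{L^2_s(\R)}$ controls the norm of $A(D)$ on $L^p(G)$ for all $1<p<\infty$. Here $L^2_s$ is the Sobolev space of order $s$. The infimum of these orders is the number $\vs$, which we define as the infimum of all $s$ such that
\begin{equation}\label{linear}
\|K_A\|_{L^1(G)}\lesssim\|A\|_{L^2_s(\R)}\qquad\text{whenever }\operatorname{supp}A\subset\{\tfrac14\le|\la|\le1\}.
\end{equation}
(The equality of the two infima is the case $m=1$ of the proof of Theorem \ref{thm1}(i) below.) Christ \cite{Ch} and Mauceri and Meda \cite{MaMe} proved that $s>Q/2$ suffices. M\"uller and Stein \cite{MS} and Hebisch \cite{He} then discovered that on Heisenberg groups the relevant dimension is $d$. Part of the subsequent work can be summarized as follows.

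\begin{known}[\cite{Ch,He,Ma,MM1,MM2,MMN,MaMe,MS}]\label{thmA}
One has $d/2\le\vs\le Q/2$. Moreover, $\vs=d/2$ if $G$ is abelian, if $G$ is a M\'etivier group (in particular, a group of Heisenberg type), or if $G$ has step two and either $d\le7$ or the second layer has dimension at most two.
\end{known}

Han and Yang \cite{HY} have recently obtained a sharp theorem on the Engel group, and Yang \cite{Ya} has found two-step groups with $\vs>d/2$.

Now let $m\ge2$, and let $D_i$ denote $D$ acting in the $i$th variable on $G^m$. For a bounded Borel function $F$ on $\R^m$ and Schwartz functions $f_1,\dots,f_m$, the $m$-linear spectral multiplier is
\[
T_F\vec f(x)=\big[F(D_1,\dots,D_m)(f_1\otimes\dots\otimes f_m)\big](x,\dots,x).
\]
The function in brackets is continuous, since it lies in the domain of every power of $\sum_iD_i^2$. Let $\Psi(\la)=\prod_i\phi(\la_i)-\prod_i\phi(2\la_i)$. For $s\ge0$ and $\vec s=(s_1,\dots,s_m)\in[0,\infty)^m$ we set
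\[
\|F\|_{(s)}=\sup_{j\in\Z}\|F(2^j\cdot)\Psi\|_{L^2_s(\R^m)},\qquad
\|F\|_{(\vec s)}=\sup_{j\in\Z}\|F(2^j\cdot)\Psi\|_{L^2_{\vec s}(\R^m)},
\]
where the product Sobolev space $L^2_{\vec s}$ is defined by the Fourier weight $\prod_i(1+t_i^2)^{s_i/2}$. Thus $\|F\|_{(\vec s)}\le\|F\|_{(s)}$ if $s\ge\sum_is_i$. We write $H^p$ for the Hardy space of Folland and Stein \cite{FS} if $p\le1$, and for $L^p(G)$ if $1<p\le\infty$. Throughout the paper
\[
0<p_1,\dots,p_m\le\infty,\qquad 1/p=1/p_1+\dots+1/p_m>0 .
\]

For multilinear Fourier multipliers, the study of Sobolev conditions began with Tomita \cite{To} and led to the following characterization.

\begin{known}[\cite{GMNT,GMT,GN,MT,P2}]\label{thmB}
The analogue of $\|\cdot\|_{(\vec s)}$ for symbols on $(\R^n)^m$ controls the norm of the $m$-linear Fourier multiplier from $H^{p_1}(\R^n)\times\dots\times H^{p_m}(\R^n)$ to $L^p(\R^n)$ if and only if $s_i>n/2$ for all $i$ and $\sum_{i\in J}(s_i-n/p_i)>-n/2$ for all $J\subset\{1,\dots,m\}$.
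\end{known}

Grafakos and Park \cite{GP} extended this to Sobolev spaces based on $L^r$, $1<r\le2$.

Less is known on groups. Multilinear spectral multiplier theorems were proved by Fang and Zhao \cite{FZ1,FZ2} and by Song, Liu and Zhao \cite{SLZ}; see also Wr\'obel \cite{Wr} for an abstract approach. To our knowledge, the smoothness required by the existing Mihlin--H\"ormander theorems on groups is governed by $Q$. Conditions in terms of $d$ have been obtained on M\'etivier groups for bilinear Bochner--Riesz means by Bagchi, Molla and Singh \cite{BMS}, and for related square functions and maximal bilinear multipliers, with $p_1,p_2\ge2$, by Singh \cite{Si}. The optimal order in the multilinear Mihlin--H\"ormander theorem appears to have been unknown even for bilinear operators on the three-dimensional Heisenberg group.

Our first result solves this problem on all the groups listed in Theorem \ref{thmA} and, in the Banach range, on every stratified group. Let $\vs_m$ be the infimum of the $s$ for which
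\begin{equation}\label{iso}
\|T_F\vec f\|_{L^p}\lesssim\|F\|_{(s)}\prod_{i=1}^m\|f_i\|_{H^{p_i}}
\end{equation}
holds for all $1<p_1,\dots,p_m<\infty$. Let $\vs_m^B$ be defined in the same way under the restriction $p\ge1$.

\begin{theorem}\label{thm1}
Let $G$ be any stratified group.
\begin{enumerate}
\item[(i)] One has $\vs_m^B=m\vs$.
\item[(ii)] One has $\frac{md}2+\frac{m-1}2\le\vs_m\le m\vs+\frac{m-1}2$. In particular,
\[
\vs_m=\frac{md}2+\frac{m-1}2\qquad\text{whenever }\vs=\frac d2 .
\]
\item[(iii)] If $s>m\vs+\frac{m-1}2$, then $\|T_F\vec f\|_{L^{1/m,\infty}}\lesssim\|F\|_{(s)}\prod_i\|f_i\|_{L^1}$.
\end{enumerate}
\end{theorem}

On the three-dimensional Heisenberg group, for example, $\vs_2^B=3$ and $\vs_2=7/2$.

Our second result is a counterpart of Theorem \ref{thmB}. For $0<q\le\infty$ define
\[
\alpha(q)=\begin{cases}\vs+Q\big(\frac1q-1\big),&q\le1,\\[2pt] \frac12+(2\vs-1)\big|\frac1q-\frac12\big|,&q\ge1,\end{cases}
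\qquad
\gamma(q)=\min\big\{\tfrac12,\big(\tfrac1q-\tfrac12\big)_+\big\},
\]
and let $\tau(q)=\alpha(q)+\gamma(q)$. Note that $\alpha(q)\ge\frac12$.

\begin{theorem}\label{thm2}
On every stratified group, the conditions
\begin{equation}\label{cond}
s_i>\alpha(p_i)\ \text{ for all }i,\qquad \sum_{i\in J}\big(s_i-\tau(p_i)\big)>-\frac12\ \text{ for all }J\subset\{1,\dots,m\}
\end{equation}
imply that, for all $F$ and all Schwartz functions $f_1,\dots,f_m$,
\begin{equation}\label{bound}
\|T_F\vec f\|_{L^p}\lesssim\|F\|_{(\vec s)}\prod_{i=1}^m\|f_i\|_{H^{p_i}} .
\end{equation}
If $\vs=d/2$ and $p_1,\dots,p_m\in(0,1]\cup\{2,\infty\}$, then \eqref{bound} holds if and only if \eqref{cond} does.
\end{theorem}

When $\vs=d/2$ we have $\tau(\infty)=\frac d2$, $\tau(2)=\frac12$, and $\tau(q)=\frac{d+1}2+Q(\frac1q-1)$ for $q\le1$, so both dimensions enter. For $G=\R$, the conditions \eqref{cond} are those of Theorem \ref{thmB}.

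\subsection{Necessary conditions}
The following two propositions hold on every stratified group.

\begin{proposition}\label{nec1}
Suppose that \eqref{bound} holds, and let $J\subset\{1,\dots,m\}$ be nonempty.
\begin{enumerate}
\item[(a)] If $p_i\le1$ for all $i\in J$, then $\sum_{i\in J}\big(s_i-\frac{d+1}2-Q(\frac1{p_i}-1)\big)>-\frac12$.
\item[(b)] If $1\le p_i\le2$ for all $i\in J$, then $\sum_{i\in J}\big(s_i-\frac{d+1}2-d(\frac1{p_i}-1)\big)\ge-\frac12$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{nec2}
Suppose that \eqref{bound} holds. Then $s_i>1/2$ if $p_i=2$, and $s_i>d/2$ if $p_i=\infty$.
\end{proposition}

They give the necessity in Theorem \ref{thm2}. Indeed, the first condition in \eqref{cond} follows from Proposition \ref{nec2} and from Proposition \ref{nec1}(a) with $J=\{i\}$. Indices with $p_i\in\{2,\infty\}$ then contribute positive terms to the second condition, which therefore follows from Proposition \ref{nec1}(a).

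Our examples are random sums of products of wave propagators. As with the logarithmic examples in \cite{GP,P2}, equality is excluded by letting many scales contribute equally. We need a pointwise lower bound for wave kernels, and we derive it from finite propagation speed and the heat kernel asymptotics of Ben Arous \cite{BA}.

\subsection{Sufficient conditions}
We prove the sufficiency in the following form.

\begin{proposition}\label{suff}
Let $0\le b_i\le\gamma(p_i)$ and $\sum_ib_i\le\frac12$. If $s_i>\tau(p_i)-b_i$ for all $i$, then \eqref{bound} holds.
\end{proposition}

Under \eqref{cond} we have $\sum_i(\tau(p_i)-s_i)_+<\frac12$. The proposition then applies with $b_i=\min\{\gamma(p_i),(\tau(p_i)-s_i)_++\eps\}$ and $\eps>0$ small.

Plancherel's theorem and the Cauchy--Schwarz inequality only lead to conditions involving $Q$. We use \eqref{linear} instead, and make no assumption on how it is proved. After $F$ is expanded in a cosine series, a factorization of the tensor of coefficients separates the $m$ functions. A change of density, of the kind introduced by Maurey \cite{Mau}, turns \eqref{linear} into a pointwise bound of each factor by a maximal function of Peetre type. Such pointwise bounds, and the use of large subsets of balls to handle the exponent $\infty$, are techniques from \cite{P1,GP}; the latter goes back to \cite{CMS,FJ}. In our setting the measure defining the maximal function is not explicit, so we estimate it uniformly over all measures. Finally, the spectrum of a product is not controlled by the spectra of its factors, and we use the Leibniz rule in place of this Euclidean fact.

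\medskip\noindent\textbf{Remark.}
Two questions are not settled here. First, for $p_i\in(1,\infty)\setminus\{2\}$ the condition $s_i>\alpha(p_i)$ is in general not optimal, and finding the optimal one includes the linear multiplier problem for $L$ at a fixed exponent. When $\vs=d/2$, Proposition \ref{nec1}(b) shows that the second condition in \eqref{cond} is still sharp, up to equality, for exponents in $[1,2]$. Second, when $\vs>d/2$ we only locate $\vs_m$ in an interval of length at most $(m-1)/2$.

\medskip\noindent\textbf{Organization.}
Section \ref{s:pre} collects the general tools. Propositions \ref{nec1}, \ref{nec2} and \ref{suff} are proved in Sections \ref{s:nec1}--\ref{s:suff}, and Theorem \ref{thm1} in Section \ref{s:thm1}. Three lemmas used along the way are proved in Section \ref{s:key}.

\medskip\noindent\textbf{Notation.}
For $x\in G$, $|x|$ is the Carnot--Carath\'eodory distance from the identity $e$. The closed balls are $B(x,r)=\{xy:|y|\le r\}$ and $B(r)=B(e,r)$, and $\delta_t$ are the dilations. For $\Theta\in\Sc(G)$ let $\Theta_j=2^{jQ}\Theta\circ\delta_{2^j}$. We write $\nabla=(X_a)_a$, and $X^I$ for the product of the $X_a$ along a word $I$. With $\MM$ the Hardy--Littlewood maximal operator, $\MM_th=(\MM|h|^t)^{1/t}$. For vectors and tensors, $|\cdot|$ is the Euclidean norm, and $\|M\|_{\Sch_a}$ is the Schatten norm of a matrix. The $\epsilon_r$ are independent random signs.

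\section{Preliminaries}\label{s:pre}

We use three properties of the functional calculus. First, $A\mapsto K_A$ maps the even Schwartz functions continuously into $\Sc(G)$ \cite{Hu}. For such $A$ the kernel is real if $A$ is real, $K_A(y^{-1})=K_A(y)$, $\int K_A=A(0)$, and
\begin{equation}\label{kernel}
A(2^{-j}D)f(x)=\int_Gf(x\,\delta_{2^{-j}}y)K_A(y)\,dy .
\end{equation}
Second, $\cos(tD)$ has propagation speed one \cite{Me}. Hence $K_A$ is supported in $B(R)$ if $\widehat A(t)=\int A(\la)e^{-it\la}d\la$ is supported in $[-R,R]$. Third, $\|K_A\|_2^2=c\int_0^\infty|A(\la)|^2\la^{Q-1}d\la$ \cite{Ch}. So the spectral measure is absolutely continuous, and $\|K_A\|_\infty\lesssim\|A\|_\infty$ for $A$ supported in $[-2,2]$.

We fix an even $\chi\in C_c^\infty(\{\frac18<|\la|<2\})$ equal to $1$ for $\frac14\le|\la|\le1$. All moments of $K_\chi$ vanish, so $K_\chi\in H^q$ for every $q$.

If $H$ is even in each variable and supported in $[-2,2]^m$, then on $[-\pi,\pi]^m$
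\begin{equation}\label{cosine}
H(\la)=\sum_{r_1,\dots,r_m\ge0}c_{\vec r}\prod_i\cos(r_i\la_i),\qquad
\sum_{\vec r}|c_{\vec r}|^2\prod_i(1+r_i)^{2s_i}\lesssim\|H\|_{L^2_{\vec s}}^2 .
\end{equation}
Conversely, the last sum controls the squared $L^2_{\vec s}$ norm of the product of any cosine series with a fixed $C_c^\infty$ function. The same holds for $L^2_s$ with the weight $(1+|\vec r|)^{2s}$.

For a sequence $u=\{u_j\}_{j\in\Z}$ of continuous scalar or vector functions on $G$, let $u_j^*(x)=\sup_{B(x,2^{-j})}|u_j|$. We define $\|u\|_{\NN^q}=\|\sup_ju_j^*\|_q$ for $0<q\le\infty$, and
\[
\|u\|_{\TT^q}=\Big\|\Big(\sum_j(u_j^*)^2\Big)^{1/2}\Big\|_q\quad(q<\infty),\qquad
\|u\|_{\TT^\infty}^2=\sup_{x,r}\frac1{|B(x,r)|}\int_{B(x,r)}\sum_{2^{-j}\le r}(u_j^*)^2 .
\]
These quasi-norms become subadditive when raised to the power $\min\{1,q\}$. Since
\begin{equation}\label{inf}
|u_j(x)|\le\inf_{B(x,2^{-j})}u_j^*,
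\end{equation}
we have $\|u\|_{\NN^q}\lesssim\|u\|_{\TT^q}$ for all $q$, including $q=\infty$. It follows that, for $l\ge0$,
\begin{equation}\label{shift}
v_j^*\le u_{j-l}^*\ \text{ for all }j\quad\Longrightarrow\quad\|v\|_{\TT^q}\lesssim(1+l)^{1/2}\|u\|_{\TT^q}.
\end{equation}
Suppose that a set $E$ contains at least half of the measure of every ball of radius $2^{-j}$. Averaging \eqref{inf} over $E\cap B(xy,2^{-j})$ gives, for every $t>0$,
\begin{equation}\label{peetre}
|u_j(xy)|\lesssim(1+2^j|y|)^{Q/t}\MM_t(u_j^*1_E)(x).
\end{equation}

We take the following estimates from the theory of Hardy spaces on $G$; see \cite{FS,HRRV}. Let $f\in L^2$, $\Theta\in\Sc(G)$ and $0<q\le\infty$. Then
\begin{align}
\|\{f*\Theta_j\}\|_{\NN^q}&\lesssim\|f\|_{H^q},\label{LP1}\\
\|\{f*\Theta_j\}\|_{\TT^q}&\lesssim\|f\|_{H^q}&&\text{if }\textstyle\int\Theta=0,\label{LP2}\\
\|f\|_q&\lesssim\|\{\psi(2^{-j}D)f\}\|_{\TT^q}&&\text{if }q<\infty.\label{LP3}
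\end{align}
In \eqref{LP2}, Sobolev's inequality bounds the local suprema by local $L^2$ means of finitely many functions $f*(X^I\Theta)_j$. So \eqref{LP2} is the usual area integral estimate for $q<\infty$ and the Carleson measure estimate for $q=\infty$. We also use the Fefferman--Stein maximal inequality and the vector-valued Calder\'on--Zygmund theorem under H\"ormander's condition; see \cite{GLY}.

\begin{lemma}\label{prod}
Let $0<q_1,q_2,q_3\le\infty$ and $0<q<\infty$. Then
\begin{align}
\|\{u_jw_j\}\|_{\TT^q}&\lesssim\|u\|_{\TT^{q_1}}\|w\|_{\NN^{q_3}}&&\text{if }\tfrac1q=\tfrac1{q_1}+\tfrac1{q_3},\label{prod1}\\
\Big\|\sum_j|u_jv_jw_j|\Big\|_q&\lesssim\|u\|_{\TT^{q_1}}\|v\|_{\TT^{q_2}}\|w\|_{\NN^{q_3}}&&\text{if }\tfrac1q=\tfrac1{q_1}+\tfrac1{q_2}+\tfrac1{q_3}.\label{prod2}
\end{align}
\end{lemma}

\begin{proof}
Put $E_j=G$ if $q_1<\infty$, and $E_j=\{\sum_{l\ge j}(u_l^*)^2\le4\|u\|_{\TT^\infty}^2\}$ if $q_1=\infty$. By Chebyshev's inequality, $E_j$ contains three quarters of every ball of radius $2^{-j}$. The sets $E_j$ increase with $j$, so in both cases
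\[
\|\{u_j^*1_{E_j}\}\|_{L^{q_1}(\ell^2)}\le2\|u\|_{\TT^{q_1}} .
\]
Define $E_j'$ in the same way for $v$. By \eqref{peetre},
\[
(u_jw_j)^*\lesssim\MM_t(u_j^*w_j^*1_{E_j}),\qquad|u_jv_jw_j|\lesssim\MM_t(u_j^*v_j^*w_j^*1_{E_j\cap E_j'}).
\]
Take $t<\min\{1,q\}$, and apply the Fefferman--Stein inequality and then H\"older's inequality.
\end{proof}

Let $R\ge1$, and let $\mu_j$, $j\in\Z$, be probability measures on $B(R)$. For $a\in\{1,2\}$ set
\[
\PM_j^ah(x)=\Big(\int_{B(1)}\int\big|h\big(x\,\delta_{2^{-j}}(zy)\big)\big|^a\,d\mu_j(y)\,dz\Big)^{1/a}.
\]
The next lemma relies on the logarithmic bound familiar from shifted maximal and square functions \cite{Zo,Mu}.

\begin{lemma}\label{maximal}
For $0<q\le\infty$ and $\eps>0$ we have, uniformly in the measures $\mu_j$,
\[
\|\{\PM^a_ju_j\}\|_{\TT^q}\lesssim_\eps R^{Q(1/q-1/a)_++\eps}\|u\|_{\TT^q}.
\]
\end{lemma}

\begin{proof}
Let $\mu_j'$ be the image of $1_{B(2)}(z)\,dz\,d\mu_j(y)$ under $(z,y)\mapsto zy$. It has bounded mass, it is supported in $B(3R)$, and
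\begin{equation}\label{star}
(\PM_j^au_j)^*(x)^a\le\int|u_j(x\,\delta_{2^{-j}}y)|^a\,d\mu_j'(y).
\end{equation}

Let $q=\infty$. We may assume that $a=2$. If $3R2^{-j}\le r$, the integral of \eqref{star} over $B(x_0,r)$ is $\lesssim\int_{B(x_0,2r)}|u_j|^2$. There are $O(\log2R)$ other indices with $2^{-j}\le r$, and for these \eqref{star} is $\lesssim\|u\|_{\NN^\infty}^2$. This proves the estimate.

Let $q<\infty$ and $0<t<\min\{q,a\}$. Partition $B(3R)$ into $N\lesssim R^Q$ Borel sets, the $k$th of which lies in $B(y_k,\frac12)$ with $y_k\in B(3R)$, and let $m_{j,k}$ be their $\mu_j'$-measures. Let $\theta$ be a smooth probability density supported in $B(\frac12)$, and put
\[
\omega_j(y)=N^{t/a-1}\sum_km_{j,k}^{t/a}\,\theta(y_k^{-1}y),\qquad S_jh(x)=\int h(x\,\delta_{2^{-j}}y)\,\omega_j(y)\,dy .
\]
H\"older's inequality gives $\|\omega_j\|_1\lesssim1$. By \eqref{star},
\begin{equation}\label{lower}
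(\PM_j^au_j)^*(x)^t\le\sum_km_{j,k}^{t/a}\sup_{y\in B(y_k,1/2)}|u_j(x\,\delta_{2^{-j}}y)|^t\le N^{1-t/a}S_j\big[(u_j^*)^t\big](x).
\end{equation}
The function $\omega_j$ is supported in $B(4R)$. Since the adjoint action of $G$ is polynomial,
\[
\|\omega_j(\cdot\,z)-\omega_j\|_1+\|\omega_j(z\,\cdot)-\omega_j\|_1\lesssim\min\{1,R^C|z|\}
\]
with $C=C(G)$. Hence the kernel of $\{h_j\}\mapsto\{S_jh_j\}$ satisfies H\"ormander's condition in both variables, with constant
\[
\lesssim\sup_z\sum_{2^j|z|\le4R}\min\{1,R^C2^j|z|\}\lesssim\log2R .
\]
This operator has norm $O(1)$ on $L^{2/t}(\ell^{2/t})$. It therefore has norm $O(\log2R)$ on $L^{q/t}(\ell^{2/t})$. Now \eqref{lower} gives the desired estimate with constant $R^{Q(1/t-1/a)}(\log2R)^{1/t}$, and we take $t$ close to $\min\{q,a\}$.
\end{proof}

Apply the lemma with $\mu_j$ the normalized Haar measure on $B(2^k+1)$, and sum over $k\ge0$ against rapidly decreasing weights. This shows that
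\begin{equation}\label{conv}
\|\{u_j*\Theta_j\}\|_{\TT^q}\lesssim\|u\|_{\TT^q},\qquad\Theta\in\Sc(G),\ 0<q\le\infty .
\end{equation}

The last lemma of this section separates the variables of a multilinear form. A tensor $c\in\C^{R_1}\otimes\dots\otimes\C^{R_m}$ defines the form $c(v_1,\dots,v_m)=\sum_{\vec r}c_{\vec r}\prod_i(v_i)_{r_i}$.

\begin{lemma}\label{tensor}
Let $0\le b_i\le\gamma_i\le\frac12$ and $\sum_ib_i\le\frac12$. For every tensor $c$ there are positive definite $R_i\times R_i$ matrices $M_i$ such that $\|M_i\|_{\Sch_\infty}\le1$, $\|M_i\|_{\Sch_{1/\gamma_i}}\le R_i^{\gamma_i-b_i}$, and
\[
|c(v_1,\dots,v_m)|\le\sqrt2\,|c|\prod_i|M_iv_i|\qquad\text{for all }v_i\in\C^{R_i}.
\]
\end{lemma}

\begin{proof}
Let $|c|=1$, and let $C_iv$ be the tensor obtained by inserting $v$ in the $i$th place of $c$. Then $\|C_i\|_{\Sch_2}=1$. The matrix $P_i=\frac12(C_i^*C_i+R_i^{-1}I)$ is positive definite with trace one, and $|C_iv|\le\sqrt2|P_i^{1/2}v|$.

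For unit vectors $v_i$ consider the exponential sum $H(z)=c(P_1^{-z_1}v_1,\dots,P_m^{-z_m}v_m)$ on $\C^m$. We have $|H(z)|\le\sqrt2$ if $\operatorname{Re}z$ is zero or one half of a standard basis vector. By the three lines theorem, the same bound holds when $\operatorname{Re}z$ lies in the convex hull of these points, and so at $z=(b_1,\dots,b_m)$. Take $M_i=P_i^{b_i}$. The Schatten bounds follow from $\operatorname{tr}P_i=1$ and H\"older's inequality.
\end{proof}

\section{Proof of Proposition \ref{nec1}}\label{s:nec1}

Let $\psi_r(\la)=\psi(\la)\cos(r\la)$. For a compactly supported probability measure $\nu$ and $k\ge1$ define
\[
\Omega_k\nu(x)=2^{-k(d+1)/2}\max_{2^{k-1}\le r\le2^{k+2}}\big|\psi_r(2^{-k}D)\nu(x)\big| ,
\]
where $r$ runs over the integers. Note that $\Omega_k\nu\lesssim2^{kQ}$. Fix a Euclidean norm on the Lie algebra, and let $O_l\subset G$ be the image of the ball of radius $2^{-l}$ under the exponential map. Thus $|O_l|\approx2^{-ld}$. The following lower bound is proved in Section \ref{s:key}.

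\begin{lemma}\label{wave}
There is a compact set $U\subset\{1<|x|<2\}$ of positive measure such that
\[
\sum_{k=1}^{2l}2^{-|k-l|(d+1)/2}\,\Omega_k\nu(x)\gtrsim1
\]
for all large $l$, all probability measures $\nu$ on $O_l$, and all $x\in U$.
\end{lemma}

Let $\nu_0$ be the unit mass at $e$, and let $a>0$ and $x\in U$. By the lemma, $\Omega_k\nu_0(x)\gtrsim2^{|k-l|/2}$ for some $k\le2l$. Hence $\sum_{k\le2l}2^{-a|k-l|/2}\Omega_k\nu_0(x)^a\gtrsim1$. We sum over $l\le N/2$ and obtain, for any fixed $k_0\ge1$ and all large $N$,
\begin{equation}\label{scales}
\sum_{k=k_0}^N\int_U(\Omega_k\nu_0)^a\gtrsim N .
\end{equation}
By homogeneity,
\begin{equation}\label{rescale}
\max_{2^{k-1}\le r\le2^{k+2}}|K_{\psi_r}(\delta_{2^k}x)|=2^{k((d+1)/2-Q)}\,\Omega_k\nu_0(x).
\end{equation}

Choose $\zeta\in C_c^\infty(\{1<|x|<2\})$ equal to $1$ near $U$. By modifying it away from $U$, we arrange that it has enough vanishing moments to be a multiple of an $H^{p_i}$ atom whenever $p_i\le1$. Write $n=|J|$ and $s_J=\sum_{i\in J}s_i$.

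\subsection{Proof of (a)}
Suppose, to the contrary, that
\[
\kappa:=\sum_{i\in J}\Big(\frac{d+1}2+Q\Big(\frac1{p_i}-1\Big)\Big)-s_J-\frac12\ge0 .
\]
For large $N$ let
\[
F(\la)=\sum_{r=1}^{2^{N+2}}\epsilon_r\,r^{-s_J-1/2}\prod_{i\in J}\psi_r(\la_i)\prod_{i\notin J}\phi(\la_i).
\]
This function is supported where $\frac14\le\max_i|\la_i|\le1$, and $\|F\|_{(\vec s)}^2\lesssim\sum_r1/r\lesssim N$. Take
\[
f_i=K_\chi\quad(i\in J),\qquad f_i=\sum_{k=1}^N2^{-kQ/p_i}\,\zeta\circ\delta_{2^{-k}}\quad(i\notin J).
\]
For $i\notin J$ we have $\|f_i\|_{H^{p_i}}\lesssim N^{1/p_i}$, because the summands are disjointly supported and are multiples of atoms if $p_i\le1$. These $f_i$ are uniformly bounded, and they equal $2^{-kQ/p_i}$ within distance $c2^k$ of $\delta_{2^k}U$. Since $K_\phi$ is a Schwartz function with integral one,
\[
|\phi(D)f_i|\ge\tfrac12\,2^{-kQ/p_i}\quad\text{on }\delta_{2^k}U,\qquad k_0\le k\le N,
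\]
with $k_0$ independent of $N$.

We have
\[
T_F\vec f=\sum_r\epsilon_r\,r^{-s_J-1/2}(K_{\psi_r})^n\prod_{i\notin J}\phi(D)f_i .
\]
Apply Khintchine's inequality on the disjoint sets $\delta_{2^k}U$, and then \eqref{rescale} and \eqref{scales}. This gives
\[
\E\|T_F\vec f\|_p^p\gtrsim\sum_{k=k_0}^N2^{kp\kappa}\int_U(\Omega_k\nu_0)^{np}\gtrsim N .
\]
So \eqref{bound} implies $N^{1/p}\lesssim N^{1/2}\prod_{i\notin J}N^{1/p_i}$. This is false for large $N$, since $\sum_{i\in J}1/p_i\ge1$.

\subsection{Proof of (b)}
Let $\theta=\frac dn\sum_{i\in J}(1-1/p_i)\in[0,d/2]$, and suppose that
\[
\kappa:=n(d+1)/2-n\theta-s_J-1/2>0 .
\]
Let $\nu$ be the normalized Haar measure on $O_l$. For $k\ge1$ take
\[
F(\la)=\sum_{r=2^{k-1}}^{2^{k+2}}\epsilon_r\prod_{i\in J}\psi_r(2^{-k}\la_i)\prod_{i\notin J}\phi(2^{-k}\la_i),
\]
so that $\|F\|_{(\vec s)}\lesssim2^{k(s_J+1/2)}$. For $i\in J$ let $f_i=\chi(2^{-k}D)\nu$. Then $\|f_i\|_{H^{p_i}}\lesssim2^{ld(1-1/p_i)}$; for $p_i=1$ this holds because $f_i$ is an average of left translates of $(K_\chi)_k$. For $i\notin J$ let $f_i=\zeta$, and note that $|\phi(2^{-k}D)\zeta|\ge\frac12$ on $U$ if $k\ge k_0$.

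Khintchine's inequality and \eqref{bound} give $2^{kn(d+1)/2}\|\Omega_k\nu\|_{L^{np}(U)}^n\lesssim2^{k(s_J+1/2)}2^{ln\theta}$ for $k\ge k_0$. Equivalently,
\[
\|\Omega_k\nu\|_{L^{np}(U)}\lesssim2^{-k\kappa/n}\,2^{(l-k)\theta}.
\]
For $k<k_0\le l$ this is trivial. Hence the $k$th term of the sum in Lemma \ref{wave} has $L^{np}(U)$ quasi-norm $\lesssim2^{-|k-l|/2}2^{-k\kappa/n}$. The sum thus tends to zero in $L^{np}(U)$ as $l\to\infty$, which contradicts the lemma.\qed

\section{Proof of Proposition \ref{nec2}}\label{s:nec2}

We may assume that $i=1$. Let $A$ be smooth and supported in $\{\frac14\le|\la|\le1\}$, and take $F(\la)=A(\la_1)\prod_{l\ge2}\phi(\la_l)$. Then $\|F\|_{(\vec s)}\lesssim\|A\|_{L^2_{s_1}}$. Choose $\xi\in C_c^\infty(G)$ which equals $1$ near $e$ and belongs to all the spaces $H^{p_l}$. Put $\xi^\rho=\xi\circ\delta_{1/\rho}$, and let $f_l=\xi^\rho$ for $l\ge2$. Then $\|f_l\|_{H^{p_l}}\approx\rho^{Q/p_l}$ and
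\[
T_F\vec f=A(D)f_1\cdot(\phi(D)\xi^\rho)^{m-1}.
\]

Let $p_1=2$. Given $\la_0$, consider the character $\mathbf e(x)=e^{i\la_0x_1}$, where $x_1$ is the first exponential coordinate. It satisfies $L\mathbf e=\la_0^2\mathbf e$, so $\int K_A\mathbf e=A(\la_0)$. Take $f_1=\mathbf e\,\xi^\rho$. By \eqref{kernel}, $|T_F\vec f(\delta_\rho x)|\to|A(\la_0)||\xi(x)|^m$ as $\rho\to\infty$. Fatou's lemma and \eqref{bound} give $\|A\|_\infty\lesssim\|A\|_{L^2_{s_1}}$, and this forces $s_1>1/2$.

Let $p_1=\infty$, and suppose that $s_1\le d/2$. Take
\[
A=\sum_{r=1}^{2^{N+2}}\epsilon_r\,r^{-(d+1)/2}\psi_r,
\]
so that $\|A\|_{L^2_{s_1}}\lesssim N^{1/2}$. Khintchine's inequality, \eqref{rescale} and \eqref{scales} show that $\|K_A\|_1\gtrsim N$ for some choice of signs. Choose $f_1\in C_c^\infty(G)$ with $|f_1|\le1$ and $|A(D)f_1(e)|\ge\frac12\|K_A\|_1$. Since $A(D)f_1=(A(D)f_1)*K_\chi$, we have $\|\nabla A(D)f_1\|_\infty\lesssim\|K_A\|_1$. So $|A(D)f_1|\gtrsim N$ on a ball about $e$ whose radius does not depend on $N$. Fix $\rho$ so large that $|\phi(D)\xi^\rho|\ge\frac12$ on this ball. Then \eqref{bound} gives $N\lesssim N^{1/2}$, a contradiction.\qed

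\section{Proof of Proposition \ref{suff}}\label{s:suff}

We need two lemmas, both proved in Section \ref{s:key}. By a \emph{cutoff} we mean an even smooth function supported in $[-2,2]$. For a cutoff $\varphi$ and $R\in\{1,2,4,\dots\}$, define the $\C^R$-valued function
\[
V_j^{\varphi,R}f=\Big(\big(\cos(r2^{-j}D)-1\big)\varphi(2^{-j}D)f\Big)_{0\le r<R}.
\]

\begin{lemma}\label{vector}
Let $0<q\le\infty$, $\eps>0$ and $f\in L^2$. For any positive definite $R\times R$ matrices $M_j$,
\[
\big\|\{M_jV_j^{\varphi,R}f\}\big\|_{\TT^q}\lesssim_\eps R^{\alpha(q)+\eps}\sup_j\|M_j\|_{\Sch_{1/\gamma(q)}}\,\|f\|_{H^q}.
\]
\end{lemma}

\begin{lemma}\label{para}
Let $\varphi_2,\dots,\varphi_m$ be cutoffs and $f_2,\dots,f_m\in L^2$. Let $u=\{u_j\}$ be a finitely supported sequence in $L^2$ with $u_j=1_{[2^{j-3},2^{j+1}]}(D)u_j$. Then
\[
\Big\|\sum_ju_j\prod_{i\ge2}\varphi_i(2^{-j}D)f_i\Big\|_p\lesssim\|u\|_{\TT^{p_1}}\prod_{i\ge2}\|f_i\|_{H^{p_i}} .
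\]
\end{lemma}

Assume that $\|F\|_{(\vec s)}=1$ and $\|f_i\|_{H^{p_i}}=1$ for all $i$. Put $F_j=F(2^j\cdot)\Psi$ and $F^N=\sum_{|j|\le N}F_j(2^{-j}\cdot)$. For Schwartz functions $f_i$, the spectral theorem shows that $(F-F^N)(D_1,\dots,D_m)(\bigotimes_if_i)$ tends to zero in the graph norm of every power of $\sum_iD_i^2$. Hence $T_{F^N}\vec f\to T_F\vec f$ pointwise, and by Fatou's lemma it suffices to estimate $T_{F^N}$ uniformly in $N$.

We do this for all $f_i\in L^2\cap H^{p_i}$. This makes sense because $\|T_H\vec f\|_\infty\lesssim\|H\|_\infty\prod_i\|f_i\|_2$ for $H$ supported in a fixed compact set. All sums over $j$ in this section are restricted to $|j|\le N$.

On the support of $\Psi$ we have $\prod_i\phi(\la_i/2)-\prod_i\phi(4\la_i)=1$. By telescoping, this difference is a sum of $m$ products $\prod_i\varphi_i(\la_i)$ of cutoffs, each having one factor that vanishes on $[-\frac18,\frac18]$. Our hypotheses are invariant under permutations of the indices. So it is enough to treat the multiplier
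\[
\sum_jF_j(2^{-j}\la)\prod_i\varphi_i(2^{-j}\la_i),\qquad\text{where }\varphi_1=0\text{ on }[-\tfrac18,\tfrac18].
\]
Call its operator $T$.

Expand $F_j$ as in \eqref{cosine}. The series converges absolutely, because $s_i>\alpha(p_i)\ge\frac12$. For $\vec R\in\{1,2,4,\dots\}^m$ let $c^{j,\vec R}\in\bigotimes_i\C^{R_i}$ consist of the coefficients with $\lfloor R_i/2\rfloor\le r_i<R_i$ for all $i$, the other entries being zero. Then $|c^{j,\vec R}|\lesssim\prod_iR_i^{-s_i}$. Suppressing the dependence on $\vec R$, write
\[
g_{i,j}=\varphi_i(2^{-j}D)f_i,\qquad V_{i,j}=V_j^{\varphi_i,R_i}f_i,\qquad Y_{i,j}=V_{i,j}+g_{i,j}\one,
\]
where $\one=(1,\dots,1)$. The entries of $Y_{i,j}$ are $\cos(r2^{-j}D)g_{i,j}$, so
\begin{equation}\label{expand}
T\vec f=\sum_{\vec R}\sum_jc^{j,\vec R}(Y_{1,j},\dots,Y_{m,j}).
\end{equation}

Apply Lemma \ref{tensor} to $c^{j,\vec R}$ with $\gamma_i=\gamma(p_i)$, and call the resulting matrices $M_{i,j}$. Choose $\eps>0$ such that $\sigma_i:=\tau(p_i)-b_i+\eps<s_i$ for all $i$. Lemma \ref{vector} gives the first of the estimates
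\begin{equation}\label{f1}
\|\{M_{i,j}V_{i,j}\}\|_{\TT^{p_i}}\lesssim R_i^{\sigma_i},\qquad|M_{i,j}\one|\le R_i^{1/2}\le R_i^{\sigma_i}.
\end{equation}
Together with \eqref{LP1}, and with \eqref{LP2} for $i=1$, they imply
\begin{equation}\label{f2}
\|\{g_{i,j}M_{i,j}\one\}\|_{\NN^{p_i}}\lesssim R_i^{\sigma_i},\qquad\|\{M_{1,j}Y_{1,j}\}\|_{\TT^{p_1}}\lesssim R_1^{\sigma_1}.
\end{equation}
We now substitute $Y_{i,j}=V_{i,j}+g_{i,j}\one$ in \eqref{expand} for $i\ge2$ and multiply out.

\subsection{Terms with two cancellative factors}
Consider a term $c^{j,\vec R}(Y_{1,j},Z_{2,j},\dots,Z_{m,j})$, where each $Z_{i,j}$ is $V_{i,j}$ or $g_{i,j}\one$, and the first choice is made at least once. By Lemma \ref{tensor}, its modulus is
\[
\lesssim\Big(\prod_iR_i^{-s_i}\Big)|M_{1,j}Y_{1,j}|\prod_{i\ge2}|M_{i,j}Z_{i,j}| .
\]
By \eqref{f1} and \eqref{f2}, two of these $m$ sequences are controlled in $\TT^{p_i}$ and all the others in $\NN^{p_i}$. So \eqref{prod2} yields
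\[
\Big\|\sum_j\big|c^{j,\vec R}(Y_{1,j},Z_{2,j},\dots,Z_{m,j})\big|\Big\|_p\lesssim\prod_iR_i^{\sigma_i-s_i}.
\]
The right-hand side decays geometrically, so we can sum over $\vec R$.

\subsection{The paraproduct term}
What remains of \eqref{expand} is $\sum_ju_j\prod_{i\ge2}g_{i,j}$, where
\[
u_j=\sum_{\vec R}c^{j,\vec R}(Y_{1,j},\one,\dots,\one)=F_j(2^{-j}D,0,\dots,0)\,g_{1,j}.
\]
Here we use the continuous representative of $F_j$. By Lemma \ref{tensor}, \eqref{f1} and \eqref{f2}, the summand with index $\vec R$ has $\TT^{p_1}$ quasi-norm $\lesssim\prod_iR_i^{\sigma_i-s_i}$. Hence $\|u\|_{\TT^{p_1}}\lesssim1$. The second formula for $u_j$ shows that Lemma \ref{para} applies, and this finishes the proof.\qed

\section{Proof of Theorem \ref{thm1}}\label{s:thm1}

\subsection{Upper bounds}
In Proposition \ref{suff} choose the $b_i$ so that $\sum_ib_i=\min\{\frac12,\sum_i\gamma(p_i)\}$. We find that \eqref{iso} holds if
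\begin{equation}\label{total}
s>\sum_i\alpha(p_i)+\Big(\sum_i\gamma(p_i)-\frac12\Big)_+ .
\end{equation}
For $p_i\ge1$ we have $\alpha(p_i)\le\vs$ and $\gamma(p_i)\le\frac12$, so $\vs_m\le m\vs+\frac{m-1}2$. If $p\ge1$, then at most one $\gamma(p_i)$ is nonzero, so $\vs_m^B\le m\vs$.

Now let $s>m\vs+\frac{m-1}2$. By continuity there are exponents $\frac Q{Q+1}<p_-<1<p_+$ such that \eqref{total} holds whenever all $p_i\in\{p_-,p_+\}$. Let $\|f_i\|_1=1$ and $t>0$, and let $f_i=f_i^++f_i^-$ be the Calder\'on--Zygmund decomposition at height $t$. The good part $f_i^+$ is bounded by $Ct$. The bad part $f_i^-$ is a sum of functions with mean zero, supported in balls $B$ and of $L^1$ norm $\lesssim t|B|$, where $\sum|B|\lesssim1/t$. These functions are multiples of $H^{p_-}$ atoms with an $L^1$ size condition \cite{FS}. Therefore
\[
\|f_i^\pm\|_{H^{p_\pm}}\lesssim t^{1-1/p_\pm},
\]
and both parts lie in $L^2$. By Section \ref{s:suff}, each of the $2^m$ functions $T_{F^N}(f_1^\pm,\dots,f_m^\pm)$ has $L^p$ quasi-norm $\lesssim\|F\|_{(s)}t^{m-1/p}$ for the corresponding $p$. Chebyshev's inequality gives $|\{|T_{F^N}\vec f|>\|F\|_{(s)}t^m\}|\lesssim1/t$. Letting $N\to\infty$ proves (iii).

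\subsection{Lower bounds}
For $J=\{1,\dots,m\}$, the multipliers in the proof of Proposition \ref{nec1}(b) also satisfy $\|F\|_{(s)}\lesssim2^{k(s+1/2)}$. That proof thus shows that \eqref{iso}, with $1<p_i\le2$, requires
\[
s\ge\frac{m(d+1)}2-\frac12-d\sum_i\Big(1-\frac1{p_i}\Big).
\]
Letting $p_i\to1$ completes the proof of (ii).

Finally, suppose that \eqref{iso} holds for $p_1=\dots=p_m=q$ and all $q\in[m,\infty)$. Let $A$ be as in \eqref{linear}, with cosine coefficients $c_r$. Write
\[
A=\sum_{R=1,2,4,\dots}A_R,\qquad A_R=\chi P_R,\qquad P_R(\la)=\sum_{\lfloor R/2\rfloor\le r<R}c_r\cos(r\la),
\]
and let $a_R$ be the $\ell^2$ norm of the coefficients of $P_R$. For $F=A_R^{\otimes m}$ we have $\|F\|_{(s)}\lesssim R^sa_R^m$ and $T_F(f,\dots,f)=(A_R(D)f)^m$. So $A_R(D)$ has norm $\lesssim R^{s/m}a_R$ on $L^q$, and by duality on $L^{q'}$. Since $K_{A_R}=A_R(D)K_{\phi(\cdot/4)}$, H\"older's inequality gives
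\[
\int_{B(2R)}|K_{A_R}|\lesssim R^{s/m+Q/q}a_R .
\]
For $\rho\ge2R$, finite propagation speed shows that $K_{A_R}=P_R(D)[K_\chi1_{G\setminus B(\rho/2)}]$ outside $B(\rho)$. Its $L^2$ norm there is thus $O(R^{1/2}a_R\rho^{-n})$ for every $n$, and so $\int_{G\setminus B(2R)}|K_{A_R}|\lesssim a_R$.

Summing over $R$, we obtain \eqref{linear} for every order greater than $s/m+Q/q$. Letting $q\to\infty$ gives $\vs\le s/m$, which proves (i).\qed

\section{Proofs of the key lemmas}\label{s:key}

\subsection{Proof of Lemma \ref{wave}}
Let $\mathsf h_t$ be the kernel of $e^{-tL}$. Let $\Sigma$ be the set of $x\ne e$ that are joined to $e$ by a unique minimizing geodesic, this geodesic being strictly normal and not conjugate. By Agrachev's theorem \cite{Ag}, $\Sigma$ is open and dense, and $|\cdot|$ is smooth on $\Sigma$. By Ben Arous's theorem \cite[Theorem 3.1]{BA} (see \cite[Section 3]{BBN} for this formulation),
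\[
\mathsf h_t(x)=t^{-d/2}e^{-|x|^2/4t}\big(c(x)+O(t)\big)\qquad(t\to0)
\]
uniformly on compact subsets of $\Sigma$, where $c$ is smooth and positive. Let $U$ be a closed ball contained in $\Sigma\cap\{1<|x|<2\}$.

Fix $x\in U$, and let $t=2^{-l}$ be small. All constants below are independent of $x$, $l$ and $\nu$. For $y\in O_l$, smoothness gives $\big||y^{-1}x|-|x|\big|\le C_0t$. Hence
\begin{equation}\label{heat}
e^{-tL}\nu(x)=\int\mathsf h_t(y^{-1}x)\,d\nu(y)\gtrsim t^{-d/2}e^{-|x|^2/4t}.
\end{equation}

Let $\vartheta$ be a smooth function equal to $0$ on $(-\infty,-C_0-2]$ and to $1$ on $[-C_0-1,\infty)$. In the formula
\[
e^{-t\la^2}=(\pi t)^{-1/2}\int_0^\infty e^{-\rho^2/4t}\cos(\rho\la)\,d\rho
\]
insert the factor $\vartheta((\rho-|x|)/t)$. The discarded part only involves $\rho\le|x|-(C_0+1)t$. By finite propagation speed its kernel vanishes at $y^{-1}x$ for all $y\in O_l$, so it does not contribute to \eqref{heat}. After the substitution $\rho=|x|+tu$, the remaining part is $(t/\pi)^{1/2}e^{-|x|^2/4t}A(\la)$, where
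\[
A(\la)=\operatorname{Re}\big(e^{i|x|\la}a(t\la)\big),\qquad a(\xi)=\int_\R\vartheta(u)e^{-|x|u/2-tu^2/4}e^{iu\xi}\,du .
\]
The function $a$ stays in a bounded subset of $\Sc(\R)$, and \eqref{heat} becomes
\begin{equation}\label{heat2}
A(D)\nu(x)\gtrsim2^{l(d+1)/2}.
\end{equation}

Write $A=\phi A+\sum_{k\ge1}\psi(2^{-k}\cdot)A$. The first term contributes $O(1)$ to \eqref{heat2}. All derivatives of $\chi(\la)a(2^{k-l}\la)$ are $O((1+2^{k-l})^{-n})$ for every $n$. So the cosine coefficients $c_{k,r}$ of $\chi A(2^k\cdot)$ satisfy
\[
|c_{k,r}|\lesssim_n(1+2^{k-l})^{-n}\big(1+\big|r-2^k|x|\big|\big)^{-n}.
\]
The $k$th term contributes $\sum_rc_{k,r}\,\psi_r(2^{-k}D)\nu(x)$, and $|\psi_r(2^{-k}D)\nu|\lesssim2^{kQ}$.

If $k>2l$, then $2^{k-l}\ge2^{k/2}$. If $r\notin[2^{k-1},2^{k+2}]$, then $\big|r-2^k|x|\big|\ge2^{k-1}$. For large $n$, the pairs $(k,r)$ of these two kinds therefore contribute $O(1)$ in total. We conclude that
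\[
2^{l(d+1)/2}\lesssim1+\sum_{k=1}^{2l}(1+2^{k-l})^{-d-1}\,2^{k(d+1)/2}\,\Omega_k\nu(x).
\]
For large $l$ the term $1$ can be absorbed, and division by $2^{l(d+1)/2}$ proves the lemma.\qed

\subsection{Proof of Lemma \ref{vector}}
Write $V_j=V_j^{\varphi,R}$. As $V_j=0$ for $R=1$, we assume that $R\ge2$. Fix $s>\vs$ close to $\vs$; in particular $s>\frac12$. Choose a nonzero even Schwartz function $\eta$ such that $\widehat\eta\ge0$ is supported in $[-\frac12,\frac12]$. Then $\eta>0$ on $[-2,2]$. Let $w=(w_r)_{0\le r<R}$, where $w_r$ is the kernel of $\eta(D)(\cos(rD)-1)$. The function $w$ is smooth, $\R^R$-valued and supported in $B(R)$, and $\int w=0$.

\medskip\noindent\emph{Step 1: a scalar estimate.} We claim that
\begin{equation}\label{scalar}
\int|c\cdot w|\lesssim R^s|c|,\qquad c\in\C^R .
\end{equation}
Let $|c|=1$ and $A=\eta\sum_rc_r\cos(r\,\cdot)$. Then $c\cdot w=K_A-(\sum_rc_r)K_\eta$, and the second term has $L^1$ norm $\lesssim R^{1/2}$.

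For each $n\ge0$ the function $\la^{2n}A$ has $L^2$ norm $O_n(1)$ and Fourier support in $[-R,R]$. Consequently
\[
\|\psi A(2^j\cdot)\|_{L^2_s}\lesssim_n2^{-j/2}(2^jR)^s(1+2^j)^{-2n}\qquad\text{for }2^j>1/R,
\]
and $R^{-1/2}\phi A(\cdot/R)$ stays in a bounded subset of $C_c^\infty(\R)$. Now
\[
A=\phi(R\,\cdot)A+\sum_{2^j>1/R}\psi(2^{-j}\cdot)A,
\]
and dilating a multiplier does not change the $L^1$ norm of its kernel. Since $s>\frac12$, the estimate \eqref{linear} gives $\|K_A\|_1\lesssim R^{1/2}+R^s$. This proves \eqref{scalar}.

\medskip\noindent\emph{Step 2: change of density.} We claim that for $a\in\{1,2\}$ and every positive definite $M$ there is a probability measure $\mu$ on $B(R)$ such that, for all continuous $h$,
\begin{equation}\label{density}
\Big|M\int wh\Big|\lesssim R^s\|M\|_{\Sch_{1/\gamma(a)}}\|h\|_{L^a(\mu)} .
\end{equation}
Here $1/\gamma(1)=2$ and $1/\gamma(2)=\infty$. Khintchine's inequality and \eqref{scalar} give, for any matrix $M$,
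\begin{equation}\label{HS}
\int|Mw|\lesssim\E\int|(M^T\epsilon)\cdot w|\lesssim R^s\|M\|_{\Sch_2}.
\end{equation}
For $a=1$ we can therefore take $\mu$ proportional to $|Mw|$.

For $a=2$ it suffices to consider $M=I$. Let $P$ maximize $\Phi(P)=\int(Pw\cdot w)^{1/2}$ among the real positive semidefinite matrices of trace one, and put $\rho=(Pw\cdot w)^{1/2}$. By \eqref{HS} applied to $P^{1/2}$, we have $\int\rho\lesssim R^s$. For a real unit vector $c$ and $t>0$, maximality gives $\Phi(P+tcc^T)\le(1+t)^{1/2}\Phi(P)$, that is,
\[
\int\frac{(\rho^2+t(c\cdot w)^2)^{1/2}-\rho}t\le\frac{(1+t)^{1/2}-1}t\int\rho .
\]
Let $t\to0$. By Fatou's lemma, $w=0$ almost everywhere on $\{\rho=0\}$, and $\int(c\cdot w)^2/\rho\le\int\rho$. The Cauchy--Schwarz inequality, applied to the real and imaginary parts of $h$, now gives \eqref{density} with $\mu$ proportional to $\rho$.

\medskip\noindent\emph{Step 3: a pointwise bound.} Put $g_j=(\varphi/\eta^2)(2^{-j}D)f$, and define $l$ by $2^l=4R$. By \eqref{kernel} and $\int w=0$,
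\[
V_jf(x)=\int w(y)\int K_\eta(z)\Big[g_j\big(x\,\delta_{2^{-j}}(zy)\big)-g_{j-l}(x)\Big]\,dz\,dy .
\]
The kernel $K_\eta$ is bounded and supported in $B(1)$. Let $\mu_j$ be the measure that \eqref{density} assigns to $M_j$. Then
\[
|M_jV_jf(x)|\lesssim R^s\|M_j\|_{\Sch_{1/\gamma(a)}}\Big(\PM_j^a(g_j-g_{j-l})(x)+o_j(x)\Big),
\]
where $o_j(x)$ is the supremum of $|g_{j-l}-g_{j-l}(x)|$ over $B(x,2R2^{-j})$.

Let $h_j=2^{-j}\nabla g_j$. Integrating along geodesics, we find that $o_j^*\le h_{j-l}^*$. Both $h_j$ and $g_j-g_{j-1}$ have the form $f*\Theta_j$ with $\int\Theta=0$, and $g_j-g_{j-l}$ is a sum of $l$ such differences. So \eqref{LP2} and \eqref{shift} give
\[
\|\{g_j-g_{j-l}\}\|_{\TT^q}+\|\{o_j\}\|_{\TT^q}\lesssim l^{C}\|f\|_{H^q}
\]
with $C=C(q)$. By Lemma \ref{maximal},
\begin{equation}\label{ends}
\|\{M_jV_jf\}\|_{\TT^q}\lesssim R^{s+Q(1/q-1/a)_++\eps}\sup_j\|M_j\|_{\Sch_{1/\gamma(a)}}\|f\|_{H^q}
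\end{equation}
for $0<q\le\infty$ and $a\in\{1,2\}$. This proves the lemma for $q\le1$ (take $a=1$) and for $q=\infty$ (take $a=2$).

\medskip\noindent\emph{Step 4: the case $q=2$.} We have $V_jf=V_jf*\Theta_j$ with $\Theta=K_{\phi(\cdot/4)}$. Since $\sup_{|z|\le1}|\Theta(\cdot\,z)|$ is integrable, Young's inequality gives $\|(V_jf)^*\|_2\lesssim\|V_jf\|_2$. Moreover, for every $\la>0$,
\[
\sum_j\sum_{r<R}|\cos(r2^{-j}\la)-1|^2|\varphi(2^{-j}\la)|^2\lesssim R\sum_{2^{-j}\la\le2}\min\{1,R2^{-j}\la\}\lesssim R\log R .
\]
The spectral theorem now gives
\begin{equation}\label{L2}
\|\{M_jV_jf\}\|_{\TT^2}\lesssim R^{1/2+\eps}\sup_j\|M_j\|_{\Sch_\infty}\|f\|_2 .
\end{equation}

\medskip\noindent\emph{Step 5: interpolation.} Let $1<q<\infty$ and $q\ne2$. We may restrict $j$ to a finite set. The quantity to be estimated is the norm of the function
\[
x\longmapsto\{M_jV_jf(x\,\delta_{2^{-j}}\,\cdot)\}_j
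\]
in $L^q(G;\mathcal X)$, where $\mathcal X$ is the fixed Banach space $\ell^2(C(B(1);\C^R))$. This function depends linearly on $f$. Choose $q_1\in(q,\infty)$ if $q>2$ and $q_1\in(1,q)$ if $q<2$, and define $\theta$ by $1/q=(1-\theta)/2+\theta/q_1$. As $q_1\to\infty$ or $q_1\to1$, respectively, we have $\theta\to|2/q-1|$, and hence $(1-\theta)/2+\theta\vs\to\alpha(q)$.

If $q>2$, the lemma follows by complex interpolation between \eqref{L2} and \eqref{ends}, the latter with $a=2$ and exponent $q_1$.

If $q<2$, replace $M_j$ by the analytic family $M_j^{z/\theta}$. These matrices are unitary for $\operatorname{Re}z=0$, and their $\Sch_2$ norm is $\|M_j\|_{\Sch_{2/\theta}}^{1/\theta}$ for $\operatorname{Re}z=1$. Apply Stein's interpolation theorem to \eqref{L2} and to \eqref{ends} with $a=1$ and exponent $q_1$. The resulting constant is
\[
\lesssim R^{(1-\theta)/2+\theta s+\eps}\sup_j\|M_j\|_{\Sch_{2/\theta}} .
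\]
Finally, $\|M_j\|_{\Sch_{2/\theta}}\le R^{\theta/2-\gamma(q)}\|M_j\|_{\Sch_{1/\gamma(q)}}$, and $\theta/2$ decreases to $\gamma(q)$ as $q_1\to1$.\qed

\subsection{Proof of Lemma \ref{para}}
Write $g_{i,j}=\varphi_i(2^{-j}D)f_i$, $X_j^I=2^{-j|I|}X^I$ and $L_j=4^{-j}L$. Assume that $\|u\|_{\TT^{p_1}}=1$ and $\|f_i\|_{H^{p_i}}=1$. Fix $0<t<\min\{1,p\}$ and an integer $n>Q/2t$, and put
\[
v_j=L_j^{-n}u_j,\qquad h_j=v_j\prod_{i\ge2}g_{i,j}.
\]
By the spectral assumption, $X_j^Iv_j=u_j*\Theta_j$ for a Schwartz function $\Theta$ depending on $I$. So \eqref{conv} gives $\|\{X_j^Iv_j\}\|_{\TT^{p_1}}\lesssim_I1$. By \eqref{LP1} and \eqref{LP2}, the sequence $\{X_j^Ig_{i,j}\}$ is bounded in $\NN^{p_i}$ for every word $I$, and in $\TT^{p_i}$ if $I$ is not empty. All the functions $X^Ih_j$ belong to $L^2$, and the Leibniz rule and \eqref{prod1} give
\begin{equation}\label{hj}
\|\{h_j\}\|_{\TT^p}+\|\{L_j^{n+1}h_j\}\|_{\TT^p}\lesssim1 .
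\end{equation}

Again by the Leibniz rule, $u_j\prod_{i\ge2}g_{i,j}-L_j^nh_j$ is a fixed finite linear combination of products
\[
X_j^{I_1}v_j\prod_{i\ge2}X_j^{I_i}g_{i,j}
\]
in which at least one of $I_2,\dots,I_m$ is not empty. By \eqref{prod2}, the sum of each such product over $j$ has $L^p$ quasi-norm $O(1)$.

It remains to estimate $H=\sum_jL_j^nh_j$. Let $\Theta'$ and $\Theta''$ be the kernels of the multipliers $\la^{2n}\psi$ and $\la^{-2}\psi$. Then
\[
\psi(2^{-k}D)H=\sum_{j\ge k}4^{-n(j-k)}\,h_j*\Theta'_k+\sum_{j<k}4^{-(k-j)}\,(L_j^{n+1}h_j)*\Theta''_k .
\]
By \eqref{peetre} with $E=G$, the supremum of $|\psi(2^{-k}D)H|$ over $B(x,2^{-k})$ is
\[
\lesssim\sum_{j\ge k}2^{-(2n-Q/t)(j-k)}\MM_t(h_j^*)(x)+\sum_{j<k}4^{-(k-j)}\MM_t\big((L_j^{n+1}h_j)^*\big)(x).
\]
Young's inequality on $\ell^2(\Z)$, the Fefferman--Stein inequality and \eqref{hj} give $\|\{\psi(2^{-k}D)H\}\|_{\TT^p}\lesssim1$. Hence $\|H\|_p\lesssim1$ by \eqref{LP3}.\qed

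\end{document}
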